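\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cat}[1]{\mathcal{#1}}
\newcommand{\Aff}{\mathsf{Aff}}
\newcommand{\QProj}{\mathsf{QProj}}
\newcommand{\Sm}{\mathsf{Sm}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\CS}{\mathsf{CS}}
\newcommand{\Prst}{\mathsf{Pr}_{\mathrm{st}}}
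\newcommand{\SH}{\mathrm{SH}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ev}{\mathrm{ev}}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Spec}{Spec}

\title{Algebraic \texorpdfstring{$2$}{2}-motives and ring stacks via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Aoki proved that the presentable $2$-category of kernels of stable motivic
homotopy theory classifies homologically trivial smooth sutured ring stacks.
We give a shorter proof, in which no six-functor formalism is constructed.
We forget the tensor product and show that the functors corepresented by the
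$2$-motives of affine schemes are free coefficient systems. The Yoneda lemma
turns this into a universal property of the underlying $2$-category, and
Aoki's theorem follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We drop the symbol $\infty$ from ``$(\infty,n)$-category'' throughout.
Section~\ref{ss:ideas} describes the problem and our approach, and
Section~\ref{ss:results} contains the statements.

\subsection{Ideas}\label{ss:ideas}

Examples of Simpson and Drinfeld suggest that a sheaf theory on schemes is
determined by what it does to the ring scheme $\A^1$. Scholze proposed to
express this as a universal property of a $2$-category of motives, and
Aoki~\cite{Aoki} made the proposal a theorem. The $2$-category in question is
built from the stable motivic homotopy theory $\SH$ of
Morel--Voevodsky~\cite{MV}, with the six operations of Ayoub~\cite{Ayoub}.

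The difficulty is to produce a functor out of this $2$-category, whose
composition law involves the functors $f_!$. Aoki does so by building such
functors on the target twice. He first constructs six operations for stacks
and uses them to find left adjoints to smooth pullbacks. After passing to
quasiprojective schemes by descent, he constructs six operations again, now by
compactification. This takes Ayoub's proper base change theorem for abstract
coefficient systems, a refinement of it for morphisms of such systems, and the
universal property of span $2$-categories~\cite{CLL}. The result is then
compared with $\SH$ by the theorem of Drew--Gallauer~\cite{DG}.

We avoid both constructions by working with coefficient systems that have no
tensor product. These have two useful features. First, a coefficient
system $D$ in any $2$-category gives ordinary ones $\Hom(C,D(-))$, so it is
enough to treat the target $\Prst$. Second, schemes act on coefficient systems
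by $D\mapsto D(X\times-)$, and the endofunctor attached to $\A^1$ is adjoint
to itself. Now $\SH$ is free on an object over the point, essentially by
construction. The adjunction then shows that $\SH(X\times-)$ is free on an
object over $X$. Hence the categories of kernels $\SH(X\times Y)$ are mapping
categories between free coefficient systems, and so they act on every
coefficient system. This action contains all the required coherence.

\subsection{Results}\label{ss:results}

Write $\QProj$ for the category of quasiprojective schemes over $\ZZ$,
write $\Aff$ for the full subcategory of affine ones, and put
${*}=\Spec\ZZ$. The six operations make $\SH$ a commutative algebra for Day
convolution, and as in \cite{Aoki} we set
\[
  2\SH(\ZZ)=\Mod_{\SH}\bigl(\Fun(\Span(\QProj),\Prst)\bigr).
\]
It receives a symmetric monoidal functor $[-]$ from $\QProj^{\op}$. Our goal
is the following, which is \cite[Theorem~B]{Aoki}. The terms in it are recalled
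in Section~\ref{ss:stacks}.

\begin{Theorem}[Aoki]\label{main}
Let $\cat{C}$ be a stable presentably symmetric monoidal $2$-category.
Evaluation at the ring stack $[\A^1]$ identifies
$\Map_{\CAlg(2\Prst)}(2\SH(\ZZ),\cat{C})$ with the anima of homologically
trivial smooth sutured ring stacks over $\cat{C}$.
\end{Theorem}

We deduce it from a statement in which no monoidal structure appears.

\begin{Theorem}\label{linear}
Let $\cat{C}$ be a stable presentable $2$-category. Restriction along $[-]$
identifies $\Map_{2\Prst}(2\SH(\ZZ),\cat{C})$ with the anima of functors
$\Aff^{\op}\to\cat{C}$ that are coefficient systems in the sense of
Definition~\ref{def:cs}.
\end{Theorem}

\begin{remark}
Besides general category theory, our inputs are classical properties of $\SH$
itself, stated in Section~\ref{ss:review}. From \cite{Aoki} we take
definitions but no results. We do not treat the \'etale and Berkovich variants
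that are derived there from Theorem~\ref{main}.
\end{remark}

\begin{remark}
Three steps adapt known arguments. The computation in
Proposition~\ref{dual} is that of \cite[Section~4.3]{Aoki}. In
Lemma~\ref{section}, the deformation of a polynomial map to its linear part
comes from Scholze \cite[Lecture~X]{Six} and \cite[Section~7.3]{Aoki}, where it
is applied to $f^!\unit$. We apply it instead to the collapse map familiar from
Voevodsky's framed correspondences (see~\cite{EHKSY}), which is available
without $f^!$. Proposition~\ref{free} is a nonmonoidal form of the main theorem
of~\cite{DG}, and its proof goes through the same stages.
\end{remark}

\subsection*{Outline}

Section~\ref{s:cat} collects categorical lemmas. In Section~\ref{s:cs}, we show
that axioms about $\A^1$ give left adjoints to all smooth pullbacks.
Theorems~\ref{linear} and~\ref{main} are proven in Sections~\ref{s:mot}
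and~\ref{s:ring}, respectively.

\section{Some \texorpdfstring{$2$}{2}-category theory}\label{s:cat}

We discuss adjoints in Section~\ref{ss:adj}, recollements in
Section~\ref{ss:rec}, and epimorphisms in Section~\ref{ss:epi}. For presentable
$2$-categories we follow~\cite{Pres}; their mapping categories are presentable
by \cite[Theorem~D]{Pres}. We enlarge the universe when we form functor
categories with large source.

\subsection{Adjoints}\label{ss:adj}

Given a commutative square in which two parallel sides have adjoints, we say
that the adjoints \emph{commute} with the other two sides if the
Beck--Chevalley transformation is invertible. We use two standard criteria.
\begin{itemize}
\item A natural transformation has a left (or right) adjoint in the functor
$2$-category if and only if its components have such adjoints and these commute
with the transition morphisms \cite[Theorem~4.6]{Haugseng}.
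\item A morphism of modules over a commutative algebra in a presentably
symmetric monoidal $2$-category has a linear left (or right) adjoint if it has
such an adjoint that commutes with the action maps. This follows by computing
mapping categories with the bar resolution and applying
\cite[Corollary~4.7.4.18]{HA}.
\end{itemize}
The next lemma is also well known; cf.\ \cite[Lemma~5.11]{Six}. It applies in
particular to duality in a monoidal category.

\begin{lemma}\label{triangle}
Let $\eta\colon\id\to RL$ and $\epsilon\colon LR\to\id$ be $2$-morphisms in a
$2$-category. If $\epsilon L\circ L\eta$ and $R\epsilon\circ\eta R$ are
invertible, then $\eta$ is the unit of an adjunction $L\dashv R$.
\end{lemma}

\begin{proof}
For morphisms $u$ and $v$, we get maps
$\Map(Lu,v)\rightleftarrows\Map(u,Rv)$ from $\eta$ and $\epsilon$. Their
composites are induced by the two given invertible $2$-morphisms. So both maps
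are equivalences.
\end{proof}

\subsection{Recollements}\label{ss:rec}

A $2$-category is \emph{locally stable} if its mapping categories are stable
and composition is exact in each variable.

\begin{definition}
A \emph{recollement} in a locally stable $2$-category is a diagram
$C_U\xleftarrow{j^*}C_X\xrightarrow{i^*}C_Z$ for which there are adjunctions
$j_\natural\dashv j^*$ with invertible unit and $i^*\dashv i_*$ with
invertible counit, such that $j^*i_*=0$ (equivalently, $i^*j_\natural=0$) and
$j_\natural j^*\to\id\to i_*i^*$ is a cofiber sequence.
\end{definition}

By the cofiber sequence, $j^*$ and $i^*$ jointly detect invertible
$2$-morphisms.

\begin{lemma}\label{rec}
Let $(\alpha_U,\alpha_X,\alpha_Z)$ be a morphism between the diagrams
underlying two recollements. Then it commutes with $j_\natural$ and $i_*$. If
$\alpha_X$ is an equivalence, so are $\alpha_U$ and $\alpha_Z$.
\end{lemma}

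\begin{proof}
The transformation $\alpha_Xi_*\to i_*\alpha_Z$ becomes invertible after
applying $i^*$, since the counits are invertible. Both of its sides vanish
after applying $j^*$. So it is invertible. The case of $j_\natural$ is
symmetric. It follows that $\alpha_U$ and $\alpha_Z$ are retracts of
$\alpha_X$.
\end{proof}

\subsection{Epimorphisms}\label{ss:epi}

\begin{lemma}\label{epi}
Let $\cat{V}$ be a symmetric monoidal category with pushouts, which the tensor
product preserves in each variable. Let $e\colon P\to K$ be a morphism in
$\CAlg(\cat{V})$ that is an epimorphism in $\cat{V}$. For any
$C\in\CAlg(\cat{V})$, the map $\Map_{\CAlg}(K,C)\to\Map_{\CAlg}(P,C)$ is the
inclusion of those morphisms that factor through $e$ in $\cat{V}$.
\end{lemma}

\begin{proof}
Commutative algebras are sections of $\cat{V}^\otimes\to\mathsf{Fin}_*$. By the
end formula for maps of sections, $\Map_{\CAlg}(K,C)$ is a limit of products of
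the animas $\Map(K^{\otimes n},C)$, naturally in $K$. The components of a
morphism are its composites with the multiplications $\mu_n$. Each
$e^{\otimes n}$ is an epimorphism. Hence our map is a monomorphism, and $g$ is
in its image if and only if every $g\mu_n$ factors through $e^{\otimes n}$. If
$g\simeq he$ in $\cat{V}$, then $g\mu_n\simeq h\mu_ne^{\otimes n}$.
\end{proof}

\section{Coefficient systems}\label{s:cs}

We give the axioms in Section~\ref{ss:ax}. In Section~\ref{ss:mon}, we
construct a duality and an adjunction in the presence of a monoidal structure.
In Section~\ref{ss:smooth}, we apply this to the monoidal structure given by
composing endofunctors.

We fix $S\in\Aff$ and write $\Aff_S$ for the slice category, in which all
products are formed. The letters $p$ and $s$ denote the projection and the zero
section of an affine space, and $d$ denotes the diagonal of the affine line.

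\subsection{The axioms}\label{ss:ax}

\begin{definition}\label{def:cs}
A \emph{coefficient system} over $S$ in a locally stable $2$-category $\cat{C}$
is a functor $D\colon\Aff_S^{\op}\to\cat{C}$, written $f\mapsto f^*$, such that
the following hold for every $X\in\Aff_S$.
\begin{enumerate}[label=(\roman*)]
\item\label{ax:rec} For $a\in\mathcal{O}(X)$, the diagram
$D(\{a\neq0\})\gets D(X)\to D(\{a=0\})$ is a recollement.
\item\label{ax:adj} The morphism $p^*\colon D(X)\to D(\A^1_X)$ has a left
adjoint $p_\natural$, which commutes with base change in $X$.
\item\label{ax:hi} The counit $p_\natural p^*\to\id$ is invertible.
\item\label{ax:st} The endomorphism $\tau=p_\natural s_*$ of $D(X)$ is an
equivalence.
\end{enumerate}
We write $\CS_S\subset\Fun(\Aff_S^{\op},\Prst)$ for the sub-$2$-category of
coefficient systems, natural transformations that commute with $p_\natural$,
and all $2$-morphisms between them. We omit $S$ when $S={*}$.
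\end{definition}

The $2$-category $\CS_S$ is locally stable, with colimits of morphisms computed
pointwise. A $2$-functor that is exact on mapping categories preserves
coefficient systems.

We record some immediate consequences of the axioms. By~\ref{ax:rec}, we have
$D(\emptyset)=0$. Every closed immersion $i$ is a composite of principal ones,
so $i_*$ exists. By Lemma~\ref{rec}, it commutes with base change and with
every natural transformation between coefficient systems. The same holds for
$j_\natural$ when $j$ is a principal open immersion. If $j$ is also closed,
then $j_\natural\simeq j_*$, as $j_\natural$ vanishes on the complement.
Finally, $\tau$ is a natural transformation and so commutes with $i_*$. By
induction and translation, we get
\begin{equation}\label{e:twist}
  p_\natural\sigma_*\simeq p_\natural s_*\simeq\tau^n
  \qquad\text{for every section $\sigma$ of $p\colon\A^n_X\to X$.}
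\end{equation}

\subsection{Monoidal coefficient systems}\label{ss:mon}

Let $\cat{E}$ be a locally stable $2$-category with a monoidal structure, not
necessarily symmetric. Let $\Phi\colon\Aff_S^{\op}\to\cat{E}$ be a monoidal
functor that is a coefficient system. Tensoring with an object preserves
adjunctions; for example, $\id\otimes d_*\simeq(\id\times d)_*$.

\begin{proposition}\label{dual}
The morphism $d_*p^*\colon\unit\to\Phi(\A^1_S)\otimes\Phi(\A^1_S)$ is the
coevaluation of a duality.
\end{proposition}

\begin{proof}
We apply Lemma~\ref{triangle} to $d_*p^*$ and $p_\natural d^*$. By base change
for closed immersions and~\eqref{e:twist}, one of the two composites is
\[
  \pr_{2\natural}(d\times\id)^*(\id\times d)_*\pr_1^*
  \simeq\pr_{2\natural}d_*d^*\pr_1^*
  \simeq\pr_{2\natural}d_*\simeq\tau.
\]
The other is its mirror image.
\end{proof}

We call $f\colon Y\to S$ \emph{elementary} if $Y=P^{-1}(0)$ for an $S$-morphism
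$P\colon\A^n_S\to\A^n_S$ whose Jacobian determinant is invertible on $Y$.

\begin{proposition}\label{etale}
If $f\colon Y\to S$ is elementary, then $f^*\colon\unit\to\Phi(Y)$ has a left
adjoint.
\end{proposition}

We first describe the candidate, which makes sense in any coefficient
system $D$ over $S$. Let $P\colon\A^n_S\to\A^n_S$ be any $S$-morphism, let
$i\colon Y\to\A^n_S$ be its zero scheme, and put $f=pi$. The equivalence
$P^*p^*\simeq p^*$ has a mate $p_\natural P^*\to p_\natural$, which is
invertible if $P$ is an automorphism. We set
\[
  L_P=\tau^{-n}p_\natural i_*,\qquad
  \epsilon_P\colon L_Pf^*\simeq\tau^{-n}p_\natural P^*s_*
  \longrightarrow\tau^{-n}p_\natural s_*\simeq\id.
\]
Let $\sigma\colon S\to Y$ be a section along which the Jacobian of $P$ is
invertible. As $f$ is \'etale near its image, $\sigma$ is an open and closed
immersion. The counit $\sigma_\natural\sigma^*\to\id$ gives
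\[
  \theta(P,\sigma)\colon L_P\sigma_\natural\sigma^*f^*
  \longrightarrow L_Pf^*\xrightarrow{\ \epsilon_P\ }\id.
\]
Its source is $\tau^{-n}p_\natural(i\sigma)_*$, which is equivalent to $\id$
by~\eqref{e:twist}. All adjoints used here commute with base change in $S$, and
therefore so does the formation of $\theta(P,\sigma)$.

\begin{lemma}\label{section}
The $2$-morphism $\theta(P,\sigma)$ is invertible.
\end{lemma}

\begin{proof}
After a translation in the source of $P$, we may assume that $\sigma$ is the
origin. Then $P(0)=0$, so $P_\lambda(t)=P(\lambda t)/\lambda$ is a polynomial
map over the line $q\colon\A^1_S\to S$ with coordinate $\lambda$. Its Jacobian
at $t=0$ is that of $P$. Thus $\theta(P_\lambda,0)$ is defined, and we may view
$\theta(P_\lambda,0)q^*$ as an endomorphism of $q^*$. By~\ref{ax:hi}, it is of
the form $q^*\vartheta$ for an endomorphism $\vartheta$ of $\id_{D(S)}$.
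Restricting to $\lambda=1$ and $\lambda=0$, we find that $\theta(P,0)$ and
$\theta(P_0,0)$ are both equivalent to $\vartheta$ as arrows. The second one is
invertible, because $P_0$ is a linear automorphism.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{etale}]
Write $A=\Phi(Y)$, $L=L_P$, and $\epsilon=\epsilon_P$. Let
$\delta\colon Y\to Y\times Y$ be the diagonal. The interchange law identifies
$f^*L$ with $L\otimes f^*\colon A\otimes\unit\to\unit\otimes A$. We define
\[
  \eta\colon\id_A\simeq(L\otimes\id)\,\delta_\natural\delta^*\,(\id\otimes f^*)
  \longrightarrow(L\otimes\id)(\id\otimes f^*)\simeq f^*L,
\]
where the first equivalence comes from~\eqref{e:twist}. The interchange law
also identifies $f^*\epsilon$ with $\epsilon\otimes f^*$ and $\epsilon L$ with
$L\otimes\epsilon$. Hence, up to equivalences of their sources, the composites
$f^*\epsilon\circ\eta f^*$ and $\epsilon L\circ L\eta$ are $\theta f^*$ and
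$L\theta'$, where
\begin{align*}
  \theta&\colon(L\otimes\id)\,\delta_\natural\delta^*\,(f^*\otimes\id)
    \longrightarrow Lf^*\otimes\id\xrightarrow{\epsilon\otimes\id}\id_A,\\
  \theta'&\colon(\id\otimes L)\,\delta_\natural\delta^*\,(\id\otimes f^*)
    \longrightarrow\id\otimes Lf^*\xrightarrow{\id\otimes\epsilon}\id_A.
\end{align*}
Each of these is $\theta(P_Y,\delta)$ for the base change $P_Y$ of $P$ to $Y$,
with $Y\times Y$ viewed over its second or first factor, respectively. We
conclude by Lemmas~\ref{section} and~\ref{triangle}.
\end{proof}

\subsection{Smooth morphisms}\label{ss:smooth}

\begin{proposition}\label{smooth}
Let $f\colon Y\to S$ be a smooth morphism in $\Aff$. For every $D\in\CS_S$, the
functor $f^*\colon D(S)\to D(Y)$ has a left adjoint $f_\natural$. It commutes
with all morphisms in $\CS_S$ and with base change.
\end{proposition}

For $X\in\Aff_S$, we put $T_XD=D(X\times-)$. This operation preserves the
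objects and morphisms of $\CS_S$. Pullback along $X'\to X$ is a morphism
$T_XD\to T_{X'}D$ by~\ref{ax:adj}. So the action of $\Aff_S^{\op}$ on itself
induces a monoidal functor
\[
  T\colon\Aff_S^{\op}\to\End(\CS_S)
\]
to the $2$-category of endofunctors under composition.

\begin{lemma}\label{shift}
The functor $T$ is a coefficient system.
\end{lemma}

\begin{proof}
Fix $X$ and $a\in\mathcal{O}(X)$. The adjoints $p_\natural$, $j_\natural$,
and $i_*$ required by the axioms exist after evaluating at $D\in\CS_S$ and
$W\in\Aff_S$. They commute with pullbacks in $W$ and with morphisms in $D$. By
the pointwise criterion, they give adjoints in $\End(\CS_S)$ once we know that,
for fixed $D$, they are morphisms in $\CS_S$. This means that they commute with
the left adjoint of pullback along $\A^1_W\to W$. For $p_\natural$ and
$j_\natural$, this follows by passing to left adjoints in a commutative square
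of pullback functors. For $i_*$, it can be tested after composing with the
morphisms $i^*$ and $j^*$, and the composites are $\id$ and $0$. The remaining
conditions can be checked pointwise.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{smooth}]
Base change along $X\to S$ is the morphism $D\to T_XD$, so it needs no separate
treatment. Call a map in $\Aff_S$ \emph{good} if its pullback has a left
adjoint for every $D\in\CS_S$ and these adjoints commute with morphisms. Good
maps are closed under composition, and they include principal open immersions
and projections from affine spaces. An elementary map to $X\in\Aff_S$ is good
as well: restrict to $\Aff_X$ and apply Proposition~\ref{etale} to
$T\colon\Aff_X^{\op}\to\End(\CS_X)$.

By the Jacobian criterion \cite[Tag~00TA]{SP}, there is a finite cover of $Y$
by principal opens $j_k\colon Y_k\to Y$ such that each $Y_k$ is elementary over
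an affine space over $S$. So the maps $j_k$ and $fj_k$ are good. By repeated
use of~\ref{ax:rec}, an object killed by all $j_k^*$ is pushed forward from the
empty scheme and thus vanishes. Hence the objects $j_{k\natural}N$ generate
$D(Y)$ under colimits. The objects $M$ for which $\Map(M,f^*-)$ is
corepresentable include these generators and are closed under colimits. So
$f_\natural$ exists. For a morphism $\alpha$, the transformation
$f_\natural\alpha\to\alpha f_\natural$ is invertible on $j_{k\natural}N$, since
$j_k$ and $fj_k$ are good. Both sides preserve colimits, so it is invertible.
\end{proof}

\section{Algebraic \texorpdfstring{$2$}{2}-motives}\label{s:mot}

After a review in Section~\ref{ss:review}, we identify the free coefficient
systems in Section~\ref{ss:free}. Theorem~\ref{linear} follows in
Section~\ref{ss:yoneda}. From now on, $S={*}$.

\subsection{A review of motivic spectra and kernels}\label{ss:review}

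For $X\in\Aff$, let $\Sm_X$ be the category of smooth \emph{affine}
$X$-schemes. Let $H(X)$ be the category of $\A^1$-invariant Nisnevich sheaves
of spectra on smooth $X$-schemes. We use the following facts.
\begin{enumerate}[label=(\alph*)]
\item\label{f:site} For $\cat{D}\in\Prst$, colimit-preserving functors
$H(X)\to\cat{D}$ are the same as functors $\Sm_X\to\cat{D}$ that kill
$\emptyset$, invert the projections $\A^1_Y\to Y$, and take affine Nisnevich
squares to pushouts. Such a square is the pullback of $\{a\neq0\}\subset Y$
along an \'etale map $Y'\to Y$ that is an isomorphism over $\{a=0\}$. See
\cite[Proposition~2.3.2, Theorem~3.2.5, and Lemma~3.3.2]{AHW}.
\item\label{f:stab} Naturally in $X$, the category $\SH(X)$ is the colimit in
$\Prst$ of $H(X)\to H(X)\to\dotsb$, where each functor is tensoring with
$\A^1/\Gm$ \cite[Corollary~2.22]{Robalo}. These functors, the functors to the
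colimit, and $\Sm_X\to H(X)$ commute with $f_\natural$ for smooth $f$.
\item\label{f:six} On $\QProj$, the functor $\SH$ takes open--closed
decompositions to recollements, and $\tau$ is an equivalence. Pullback to a
torsor under a vector bundle is fully faithful. For smooth $f$, the left
adjoint $f_\natural$ satisfies base change and the projection formula, and in
cartesian squares it commutes with $g_*$ for projective $g$. See
\cite{MV,Ayoub} or \cite[Section~6]{Hoyois}.
\end{enumerate}

The object $[X]\in2\SH(\ZZ)$ is the module $W\mapsto\SH(X\times W)$. It is free
on a representable functor, so $\Hom([X],-)$ is evaluation at $X$. In
particular, $\Hom(\unit,[-])\simeq\SH$, with the identity corresponding to
$\unit\in\SH(*)$. We write $\cat{K}$ for the full sub-$2$-category on the
objects $[X]$ with $X\in\Aff$. We write $\Fun^c$ for $2$-functors that preserve
colimits on mapping categories.

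\begin{lemma}\label{kernels}
The functor $[-]\colon\Aff^{\op}\to\cat{K}$ is a coefficient system. For
$\cat{C}\in2\Prst$, restriction gives an equivalence
$\Map_{2\Prst}(2\SH(\ZZ),\cat{C})\simeq\Fun^c(\cat{K},\cat{C})^\simeq$.
\end{lemma}

\begin{proof}
Let $f$ be a morphism in $\QProj$. By Section~\ref{ss:adj}, adjoints of the
functors $(f\times\id_W)^*$ give an adjoint of $f^*$ in $2\SH(\ZZ)$ if they
commute with external products and with $g^*$ and $g_!$ in the variable $W$.
For closed immersions, this holds by Lemma~\ref{rec}. For smooth morphisms, it
holds by~\ref{f:six}, since $g_!$ is $g_\natural$ for open immersions and $g_*$
for projective morphisms. The remaining axioms can be checked at each $W$.

Any $X\in\QProj$ has a vector bundle torsor $\pi\colon X'\to X$ with $X'$
affine \cite[Lemme~1.5]{Jouanolou}. As $\pi_\natural\pi^*\simeq\id$, the object
$[X]$ is a retract of $[X']$. So the evaluations at affine schemes are jointly
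conservative. They also preserve colimits and tensors; that is, the objects of
$\cat{K}$ are atomic generators. Now, for $\cat{V}\in\CAlg(\mathsf{Pr})$, a
presentable $\cat{V}$-module with a set of atomic generators is the category of
enriched presheaves on them \cite[Theorem~5.5]{RZ}, and module maps out of it
are the same as enriched functors on the generators
\cite[Theorem~5.1]{Heine}. We apply this to
$\Mod_{\SH}(\Fun(\Span(\QProj),\cat{V}))$, where $\cat{V}=\Prst^\kappa$ is the
category of $\kappa$-compactly generated stable categories for a large
$\kappa$, and extend scalars to $\Prst$.
\end{proof}

\begin{remark}
The presentable $2$-category of kernels is often defined by enriched presheaves
in the first place; see \cite[Appendix to Lecture~V]{Six} and
\cite[Section~2.1]{RC}.
\end{remark}

\subsection{Free coefficient systems}\label{ss:free}

We say that $E\in\CS$ is \emph{free on} $e\in E(X)$ if evaluation at $e$ is an
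equivalence of categories $\Hom_{\CS}(E,D)\to D(X)$ for every $D\in\CS$.

\begin{proposition}\label{free}
The coefficient system $\SH$ is free on $\unit\in\SH(*)$.
\end{proposition}

\begin{proof}
Fix $D\in\CS$. We write $\Nat_\natural(E,D)$ for the category of natural
transformations that commute with $f_\natural$ for all smooth $f$. For $E=H$
and $E=\SH$, we require the components to preserve colimits. By
Proposition~\ref{smooth}, this makes sense and
$\Hom_{\CS}(\SH,D)=\Nat_\natural(\SH,D)$. We show that evaluation
$\Nat_\natural(E,D)\to D(*)$ is an equivalence for $E=\Sm$, $H$, and $\SH$ in
turn.

Let $\cat{D}\to\Aff$ and $\cat{S}\to\Aff$ be the cartesian fibrations
classified by $D$ and $\Sm$. The objects of $\cat{S}$ are the smooth morphisms
$f\colon Y\to X$, and the identities span a copy of $\Aff$. Among maps from an
identity to $f$ there is a final one, $c_f\colon\id_Y\to f$. It lies over $f$,
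which has cocartesian lifts to $\cat{D}$ because $f_\natural$ exists. By
relative left Kan extension \cite[Proposition~4.3.2.15]{HTT}, sections $(M_X)$
of $\cat{D}$ are therefore equivalent to functors $\cat{S}\to\cat{D}$ over
$\Aff$ that make every $c_f$ cocartesian. The functor attached to $(M_X)$ takes
$f$ to $f_\natural M_Y$. By base change, it preserves cartesian edges if and
only if the section does. Cartesian sections form the category $D(*)$. So
$D(*)$ is the category of natural transformations $\Sm\to D$ that commute with
each $f_\natural$ at the object $\id_Y\in\Sm_Y$. Every object of $\Sm_Y$ is of
the form $h_\natural\id$, so by pasting this category is
$\Nat_\natural(\Sm,D)$.

Next, we claim that each component of any $\alpha\in\Nat_\natural(\Sm,D)$
satisfies the three conditions in~\ref{f:site}. The first two follow from
$D(\emptyset)=0$ and~\ref{ax:hi}. For a Nisnevich square over $Y\in\Sm_X$, we
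may assume $Y=X$, as $\alpha$ commutes with $f_\natural$. We may then check the
condition after pulling back to $\{a\neq0\}$ and to $\{a=0\}$. In both cases,
two parallel sides of the square become isomorphisms. This proves the claim.
Natural transformations form an end of functor categories, so $\alpha$ extends
uniquely to $H$. The extension commutes with $f_\natural$, since it does on
generators. Thus $\Nat_\natural(H,D)\simeq D(*)$.

Finally, the images of the copies of $H(X)$ in~\ref{f:stab} generate $\SH(X)$
under colimits. So $\Nat_\natural(\SH,D)$ is the limit of a tower of copies of
$\Nat_\natural(H,D)\simeq D(*)$. The transition functor takes $M=\alpha(\unit)$
to
\[
  \alpha(\A^1/\Gm)\simeq
  \operatorname{cofib}(p_\natural j_\natural j^*p^*M\to p_\natural p^*M)
  \simeq p_\natural s_*M=\tau M,
\]
where $j\colon\Gm\to\A^1$ is the inclusion. It is an equivalence
by~\ref{ax:st}.
\end{proof}

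A functor in $\Fun^c(\cat{K},\Prst)$ preserves coefficient systems, and a
natural transformation of $2$-functors commutes with the images of all adjoints
in $\cat{K}$. So restriction along $[-]$ gives a $2$-functor
\[
  \rho\colon\Fun^c(\cat{K},\Prst)\to\CS.
\]
We put $y_X=\rho(\Hom([X],-))$. For $D\in\CS$, we define a $2$-functor $\nu D$
from $\cat{K}$ to cocomplete stable categories by
\[
  (\nu D)([X])=\Hom_{\CS}(y_X,D).
\]
It preserves colimits on mapping categories. Evaluation at $\id_{[X]}$ gives a
functor $\ev_X\colon(\nu D)([X])\to D(X)$, natural in $X\in\Aff^{\op}$ and in
$D$.

\begin{proposition}\label{corep}
For every $X\in\Aff$, the coefficient system $y_X$ is free on $\id_{[X]}$. In
other words, $\ev_X$ is always an equivalence.
\end{proposition}

\begin{proof}
The case $X={*}$ is Proposition~\ref{free}.

We next pass from $X$ to $\A^1\times X$. By Lemma~\ref{shift} and
Proposition~\ref{dual}, the endofunctor $T_{\A^1}$ of $\CS$ is left adjoint to
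itself, with unit $d_*p^*$. Hence
\[
  \Hom_{\CS}(T_{\A^1}y_X,D)\simeq\Hom_{\CS}(y_X,T_{\A^1}D)\simeq D(\A^1\times X).
\]
This says that $T_{\A^1}y_X$ is free on the image of $\id_{[X]}$ under the
unit, which is
\[
  e=d_*p^*\otimes\id\colon[X]\to[\A^1]\otimes[\A^1]\otimes[X].
\]
We now apply Proposition~\ref{dual} in $\cat{K}$. It shows that
$u\mapsto(\id\otimes u)\circ e$ is an equivalence
\[
  y_{\A^1\times X}=\Hom([\A^1]\otimes[X],[-])
  \longrightarrow\Hom([X],[\A^1]\otimes[-])=T_{\A^1}y_X.
\]
It takes the identity to $e$. So the claim holds for $\A^1\times X$, and hence
for all affine spaces.

Both $X\mapsto(\nu D)([X])$ and $D$ satisfy~\ref{ax:rec}. By Lemma~\ref{rec},
if $\ev_X$ is an equivalence, then so is $\ev_{\{a=0\}}$ for every
$a\in\mathcal{O}(X)$. Every object of $\Aff$ is obtained from an affine space by
finitely many such steps.
\end{proof}

\subsection{The universal property}\label{ss:yoneda}

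\begin{corollary}\label{morita}
The $2$-functor $\rho\colon\Fun^c(\cat{K},\Prst)\to\CS$ is an equivalence.
\end{corollary}

\begin{proof}
By Proposition~\ref{corep}, each $\nu D$ takes values in $\Prst$, and $\ev$ is
an equivalence $\rho\nu\simeq\id$. For $F\in\Fun^c(\cat{K},\Prst)$, the Yoneda
lemma and $\rho$ give a functor
\[
  F([X])\simeq\Nat(\Hom([X],-),F)\longrightarrow
  \Hom_{\CS}(y_X,\rho F)=(\nu\rho F)([X]),
\]
natural in $[X]\in\cat{K}$ and in $F$. It is a section of $\ev_X$ and hence an
equivalence. So $\id\simeq\nu\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{linear}]
By Lemma~\ref{kernels}, we have to study the restriction map
\[
  \Fun^c(\cat{K},\cat{C})^\simeq\to\Fun(\Aff^{\op},\cat{C})^\simeq,
\]
and its image consists of coefficient systems. By the Yoneda lemma, its source
and target are the animas of $2$-functors
\[
  \cat{C}^{\op}\to\Fun^c(\cat{K},\Prst)
  \qquad\text{and}\qquad
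  \cat{C}^{\op}\to\Fun(\Aff^{\op},\Prst)
\]
whose value at each $X\in\Aff$ is representable. By Corollary~\ref{morita}, the
map is therefore a monomorphism, and $D$ lies in its image if and only if
$C\mapsto\Hom(C,D(-))$ factors through $\CS$. This is the case when $D$ is a
coefficient system: each $\Hom(C,-)$ preserves coefficient systems, and
precomposition with $C'\to C$ commutes with postcomposition with $p_\natural$.
\end{proof}

\begin{corollary}\label{monoidal}
For $\cat{C}\in\CAlg(2\Prst)$, restriction along $[-]$ identifies
$\Map_{\CAlg(2\Prst)}(2\SH(\ZZ),\cat{C})$ with the anima of symmetric monoidal
functors $\Aff^{\op}\to\cat{C}$ that are coefficient systems.
\end{corollary}

\begin{proof}
Equip $\cat{P}=\Fun(\Aff,\Prst)$ with Day convolution. Morphisms from $\cat{P}$
in $2\Prst$ are functors from $\Aff^{\op}$, and morphisms in $\CAlg(2\Prst)$
are symmetric monoidal functors from $\Aff^{\op}$. By Theorem~\ref{linear}, the
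morphism $\cat{P}\to2\SH(\ZZ)$ is an epimorphism in $2\Prst$, and exactly the
coefficient systems factor through it. We conclude by Lemma~\ref{epi}.
\end{proof}

\section{Algebraic \texorpdfstring{$2$}{2}-motives and ring stacks}\label{s:ring}

It remains to match the functors in Corollary~\ref{monoidal} with ring stacks.
We recall the definitions in Section~\ref{ss:stacks} and prove
Theorem~\ref{main} in Section~\ref{ss:proof}. We fix $\cat{C}\in\CAlg(2\Prst)$.

\subsection{Ring stacks}\label{ss:stacks}

A \emph{stack} is an object of $\CAlg(\cat{C})^{\op}$. Let
$\Pol\subset\Aff^{\op}$ be the full subcategory of polynomial rings. A
\emph{ring stack} is a functor $R\colon\Pol\to\CAlg(\cat{C})$ that preserves
finite coproducts. For $B\in\CAlg(\cat{C})$, the presheaf $\Map(R(-),B)$ on
$\Pol$ is an animated ring, which we denote by $R_B$. The left Kan extension
$[-]_R\colon\Aff^{\op}\to\CAlg(\cat{C})$ of $R$ satisfies
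\begin{equation}\label{e:points}
  \Map([\Spec A]_R,B)\simeq\Map(A,R_B),
\end{equation}
where maps on the right are taken in animated rings.

Following \cite[Section~4]{Aoki}, we call $R$ \emph{sutured} if
\begin{equation}\label{e:suture}
  [\Gm]_R\longleftarrow[\A^1]_R\xrightarrow{\ s^*\ }\unit
\end{equation}
is a recollement of $[\A^1]_R$-modules. It is \emph{weakly suave} if
$p^*\colon\unit\to[\A^1]_R$ has a left adjoint $p_\natural$. In that case, it
is \emph{homologically trivial} if the counit is invertible, and \emph{suave}
if $[\A^1]_R$ is dualizable. A suave sutured ring stack is \emph{smooth} if
$p^!\unit\in\Hom(\unit,[\A^1]_R)$ is invertible.

In the last definition, $p^!$ is right adjoint to $p_!$, which comes from an
extension of the pullback functoriality to a symmetric monoidal functor on
spans of stacks, with $p$ and $d$ among the allowed forward legs. How this
extension is constructed does not matter below.

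\begin{lemma}\label{static}
If $R$ is sutured, then $[-]_R$ takes fiber products to pushouts and
satisfies~\ref{ax:rec}. If $R$ is also weakly suave and homologically trivial,
then $[-]_R$ satisfies~\ref{ax:adj} and~\ref{ax:hi}.
\end{lemma}

\begin{proof}
Base change of~\eqref{e:suture} along $s^*$ gives a recollement with middle
term $\unit$ and right term $\unit\otimes_{[\A^1]_R}\unit$. By multiplication,
it maps to the recollement $0\gets\unit\to\unit$. So
$\unit\otimes_{[\A^1]_R}\unit\simeq\unit$ by Lemma~\ref{rec}. This means that
the loop space of $R_B$ at $0$ is contractible. As $R_B$ is a group under
addition, it is an ordinary ring. The claim on fiber products now follows
from~\eqref{e:points}. Consequently, the diagram in~\ref{ax:rec} is the base
change of~\eqref{e:suture} along $a\colon X\to\A^1$. For the last assertion, we
tensor the adjunction $p_\natural\dashv p^*$ with $[X]_R$.
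\end{proof}

The next statement corresponds to a result in \cite[Section~4.3]{Aoki}, which
is proven there using $B\mathbb{G}_a$.

\begin{lemma}\label{stable}
Let $R$ be sutured, weakly suave, and homologically trivial. Then $R$ is smooth
if and only if $[-]_R$ satisfies~\ref{ax:st}.
\end{lemma}

\begin{proof}
Since $[-]_R$ is symmetric monoidal, \ref{ax:st} says that $\tau\in\End(\unit)$
is invertible. If this holds, $R$ is suave by Proposition~\ref{dual}. So for
both implications we may assume that $R$ is suave.

By base change, $d^*d_!\simeq\id$ and $d_!$ vanishes on the complement of the
diagonal. Hence $d_!\simeq d_*$ by~\ref{ax:rec}. The self-duality of objects in
a span category then shows that $[\A^1]_R$ is self-dual with coevaluation
$d_*p^*$, and that $p_!$ is the transpose of $p^*$. Transposition reverses
morphisms but not $2$-morphisms. So $p_!$ is left adjoint to the transpose of
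$p_\natural$, and translation gives
\[
  p^!\unit\simeq(\id\otimes p_\natural)d_*p^*\simeq\pr_{1\natural}d_*p^*
  \simeq p^*\tau.
\]
The functors $p^*$ and $s^*$ between $\End(\unit)$ and $\Hom(\unit,[\A^1]_R)$
are symmetric monoidal, and $s^*p^*\simeq\id$. Therefore $p^*\tau$ is
invertible if and only if $\tau$ is.
\end{proof}

\subsection{Ring stacks as coefficient systems}\label{ss:proof}

The monoidal structure on $\Aff^{\op}$ is cocartesian. So symmetric monoidal
functors $\Aff^{\op}\to\cat{C}$ are the same as functors
$\Aff^{\op}\to\CAlg(\cat{C})$ that preserve finite coproducts.

\begin{lemma}\label{kan}
Let $\Phi\colon\Aff^{\op}\to\cat{C}$ be a symmetric monoidal coefficient
system, and let $R=\Phi|_{\Pol}$. Then $[-]_R\to\Phi$ is an equivalence and $R$
is sutured.
\end{lemma}

\begin{proof}
Consider the recollement $\Phi(\Gm)\gets\Phi(\A^1)\to\unit$. Its tensor product
with $\Phi(\A^1)$ is again a recollement, and it maps to the original one by
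the action. By Lemma~\ref{rec}, the adjoints commute with the action. So we have
a recollement of $\Phi(\A^1)$-modules.

For $a\colon X\to\A^1$, its base change to $\Phi(X)$ maps to the recollement
in~\ref{ax:rec} by the identity on the middle term. Lemma~\ref{rec} gives
\[
  \Phi(X)\otimes_{\Phi(\A^1)}\unit\simeq\Phi(\{a=0\}).
\]
Taking $X={*}$ and $a=0$, we see as before that each $R_B$ is an ordinary ring.
So $[-]_R$ satisfies the same formula by~\eqref{e:points}. The two functors
agree on affine spaces, and hence on all of $\Aff$ by induction on the number
of equations. The first paragraph now says that $R$ is sutured.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The left Kan extension $R\mapsto[-]_R$ is fully faithful. By
Lemmas~\ref{static} and~\ref{stable}, it takes homologically trivial smooth
sutured ring stacks to symmetric monoidal coefficient systems. Conversely, by
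Lemma~\ref{kan}, every symmetric monoidal coefficient system is $[-]_R$ for a
sutured ring stack $R$. This $R$ is weakly suave and homologically trivial
by~\ref{ax:adj} and~\ref{ax:hi}, and it is smooth by Lemma~\ref{stable}. Thus
restriction to $\Pol$ identifies the two animas, and the theorem follows from
Corollary~\ref{monoidal}.
\end{proof}

\end{document}
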